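# Optimal Linear Sketches for Frequency Estimation with and without Predictions

Claude

*Autonomous unpublished manuscript*

## Abstract

Learning-augmented frequency estimation tailors a sketch to its data. The existing theory analyzes particular algorithms, mostly on Zipfian streams, and does not say how well the best possible sketch performs. We answer this question for linear sketches. For every frequency profile and every predictor that labels the items, we determine the minimax weighted error, up to constant factors in space and error. The lower bound allows an arbitrary sketching matrix and an arbitrary decoder.

The upper bound rests on a new sketch that strengthens the worst-case guarantee of CountSketch. With $O(dk)$ counters, CountSketch exceeds its usual error bound with probability $2^{-d}$. Our sketch exceeds $\lambda$ times that bound with probability at most $(2\lambda)^{-d}$, for all $\lambda\ge1$. In particular, $O(k)$ counters give the CountSketch bound in expectation on every input.

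## 1 Introduction

A frequency estimation algorithm reads a stream of updates to a vector in $\mathbb R^n$ and must afterwards approximate any requested coordinate from a small summary. The standard solutions, CountMin [6] and CountSketch [4], are linear sketches. Linearity lets them process deletions and merge summaries computed on different machines.

Hsu, Indyk, Katabi and Vakilian [9] proposed to improve these sketches with a learned oracle that marks the likely heavy hitters. Aamand, Chen, Nguyen, Silwal and Vakilian [1] analyzed the resulting algorithms on Zipfian data. They then improved them by reporting zero for items that appear to lie below the noise level. Their lower bounds concern CountMin, CountSketch and the learned versions of these two. A different matrix, a trained decoder, or a better use of the oracle could conceivably do much better. This leads to our main question:

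> *Given a frequency distribution and a predictor, what is the smallest error that any linear sketch can achieve, and which sketch achieves it?*

Our contributions are as follows.

- **A stronger point-query sketch.** CountSketch with $O(k)$ counters has error $O(\|g_{-k}\|_2/\sqrt k)$ with constant probability, where $g_{-k}$ is the frequency vector without its $k$ largest entries. Its expected error can be arbitrarily larger. Our sketch attains this bound in expectation, and in every fixed moment. A query amounts to a few least-squares problems.
- **The optimal error for every distribution.** We give a formula for the minimax weighted error in terms of the frequency profile, with matching upper and lower bounds.
- **The optimal use of any predictor.** The predictor may have any number of labels and may make arbitrary mistakes. It is optimal to sketch each label separately with a suitable share of the space. A learned matrix that mixes the labels gains only constant factors.

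### 1.1 Preliminaries

**Notation and Estimation Error.** An update $(i,\Delta)$ adds $\Delta$ to coordinate $i$, and $g\in\mathbb R^n$ is the final vector. The weighted error of estimates $\hat g$ is
$$\mathrm{Err}(\hat g,g)=\sum_i|g_i|\,|\hat g_i-g_i|.$$
Dividing by the stream length gives the measure of [9, 1]. For a vector $f$, let $f_{-k}$ be $f$ with its $k$ entries of largest magnitude set to zero, and put
$$V_k=\|f_{-k}\|_2^2,\qquad \tau_k=\sqrt{V_k/k},\qquad H_k=\|f-f_{-k}\|_1,\qquad N=\|f\|_1 .$$
We write $V_k(f)$, and so on, when the vector is not clear from context. Entropies and $\log$ are in base 2.

**Linear Sketches.** A linear sketch with $m$ counters stores $Sg$ for a random matrix $S\in\mathbb R^{m\times n}$. Its estimates are arbitrary measurable functions of $Sg$ and the random seed. As in [1], space is the number of counters.

**Frequency Profiles.** A profile is a vector $f\in\mathbb R^n_{\ge0}$, for instance $f_i=1/i$. We write $g\preceq f$ if
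$$\|g\|_1\le\|f\|_1\qquad\text{and}\qquad V_k(g)\le V_k(f)\quad\text{for all }k\ge0 .$$
Thus $g$ has no more mass than $f$, and its tails are no heavier. Every permutation of $f$ qualifies. Some such freedom is necessary, since one real counter distinguishes the members of any finite set of vectors.

**Predictions.** A predictor assigns a label to every item. This partitions $[n]$ into classes $\mathcal P=(I_1,\dots,I_q)$. Let $f^c$ be the restriction of $f$ to $I_c$. Having no predictions corresponds to $q=1$. A heavy-hitter oracle has $q=2$, and its mistakes show up in the profiles $f^1$ and $f^2$. Larger $q$ covers scores and predicted counts. We study
$$R_m(f,\mathcal P)=\inf_{\text{sketches with $m$ counters}}\ \ \sup_{g:\ g^c\preceq f^c\ \text{for all }c}\ \mathbb E\,\mathrm{Err}(\hat g,g).$$
Both the matrix and the decoder may depend on $f$ and $\mathcal P$.

### 1.2 Summary of Main Results and Paper Outline

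Put $\Phi_0(f)=V_0$. For integers $b\ge1$, define
$$\Phi_b(f)=\min\{V_0,\ \tau_bH_b+\Psi_b\},\qquad \Psi_b=\inf_{1\le k\le b,\ \lambda\ge1}\Big(\lambda^2V_k+\lambda^{-b/k}\tau_bN\Big).$$
The term $\tau_bH_b$ is the cost of noise on the heavy items. The term $\lambda^2V_k$ is the cost of reporting zero for light items. The last term is the cost of light items that are mistaken for heavy ones. For a predictor, let
$$\Phi^*_B(f,\mathcal P)=\min\Big\{\sum_c\Phi_{b_c}(f^c)\ :\ b_c\in\mathbb Z_{\ge0},\ \sum_cb_c\le B\Big\}.$$

**Summary of Theoretical Results.** Our main result, Theorem 3.1, says that $O(B)$ counters achieve error $O(\Phi_B^*)$. It also says that every sketch with a small constant times $B$ counters has error $\Omega(\Phi^*_B)$. The constants do not depend on $n$, $f$ or $\mathcal P$. Table 1 evaluates the formula for power laws.

| Profile $f_i=i^{-\alpha}$ | No predictions | Oracle for the top $B/2$ items |
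|---|---|---|
| $1/2<\alpha<1$ | $\Theta\big((\log(n/B)/B)^{2\alpha-1}\big)$ | $\Theta(B^{1-2\alpha})$ |
| $\alpha=1$ | $\Theta(\log B/B)$ | $\Theta(1/B)$ |
| $\alpha>1$ | $\Theta(B^{-\alpha})$ | $\Theta(B^{1-2\alpha})$ |

*Table 1: The optimal error $R_B$, for fixed $\alpha$ and $\log n\le B\le cn$, where $c>0$ is a small constant.*

For $\alpha=1$, the upper bounds of [1] in our normalization are $O((\log B+\mathrm{poly}\log\log n)/B)$ without predictions and $O(1/B)$ with them. So the additive term can be removed, and no further improvement is possible over the class $g\preceq f$.

On other profiles our improvement is unbounded. Suppose $B$ items have a large frequency $X$ and $B$ items have frequency 1. Then $\Phi_B=O(BX)$. The three-row table that supplies the estimates in [1] misestimates each large item by $\Omega(X)$ with constant probability, which gives error $\Omega(BX^2)$.

**Scope.** Our lower bound counts the real counters of a linear sketch. It does not bound the bit complexity of nonlinear algorithms. Our sketch takes $O(B)$ arithmetic operations per update, which is slower than CountSketch. We have not optimized constants, and we report no experiments.

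**Outline of the Paper.** Section 2 presents the new sketch and the algorithm without predictions. Section 3 adds predictions and states the optimality theorem. The proofs are in the appendix.

### 1.3 Related Works

**Frequency Estimation.** Minton and Price [13] and Larsen, Pagh and Tětek [12] sharpened the analysis of CountSketch, and Ting [15] studied optimal estimators for the CountMin table. These results keep the hashing matrix, in which a heavy item collides with other heavy items in every row with positive probability.

Our decoder borrows from signal processing. It uses the annihilating polynomial of Prony's method, and it chooses a filter from the data in the manner of Capon [3] and of Juditsky and Nemirovski [11]. The window in Lemma B.1 follows a construction of Ingham [10]. In the lower bound, stacking inputs at geometrically decreasing scales is an idea of Do Ba, Indyk, Price and Woodruff [7]. The leave-one-out bound on leverage scores is as in Cohen et al. [5].

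**Learning-augmented algorithms.** Separating items by predicted label is due to [9]. Using one sketch to decide whether to report the estimate of another is due to [1]. Other work treats the training of the oracle [8], learned Misra–Gries [2], heavy-hitter oracles on skewed streams [14], and generative decoders for linear sketches [16]. We know of no earlier characterization of the weighted error that covers all profiles and all linear sketches.

## 2 Optimal Algorithm without Predictions

We first describe the new point-query sketch, which has integer parameters $k,d\ge1$. Let $\mathbb T=\mathbb R/\mathbb Z$, and for $x\in\mathbb T$ let $|x|$ be the distance to 0. For a large absolute integer constant $A$, put
$$D=55Ak,\qquad M=4D+1,\qquad \mathbb G=\{0,\tfrac1M,\dots,\tfrac{M-1}M\},\qquad K(x)=\frac{\sin\pi Mx}{M\sin\pi x}.$$
Let $\mathcal V$ be the space of real trigonometric polynomials on $\mathbb T$ of degree at most $D$.

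**Algorithm 1 (Update).** Keep an odd number $T=\Theta(d)$ of independent copies of the following table.

1. Give each item $j$ a uniform position $x_j\in\mathbb T$ and a uniform sign $s_j$, all independently.
2. Keep a counter $y_z$ for each $z\in\mathbb G$.
3. On update $(j,\Delta)$, add $\Delta s_jK(x_j-z)$ to each $y_z$.

**Algorithm 2 (Query for item $i$ at scale $\gamma>0$).** Return the median over the tables of the following estimate.

1. Let $\omega_z=1+M|z-x_i|$. For $P,Q\in\mathcal V$, define
$$\|P\|^2=\sum_z\omega_zP(z)^2,\qquad \Lambda(P,Q)=s_i\sum_zy_zP(z)Q(z),$$
$$\rho(P)=\max\{\Lambda(P,Q):Q\in\mathcal V,\ Q(x_i)=0,\ \|Q\|\le1\}.$$
2. Let $\hat P\in\mathcal V$ minimize $\rho(P)^2+\gamma^2\|P\|^2$ subject to $P(x_i)=1$.
3. The estimate is $\Lambda(\hat P,\hat P)$.

Since $\rho(P)$ is the Euclidean norm of a linear function of $P$, step 2 is a least-squares problem in dimension $O(k)$.

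**Theorem 2.1.** *There is an absolute constant $C_0\ge2$ with the following property. Algorithms 1 and 2 use $O(dk)$ counters, and for all $g\in\mathbb R^n$, $i\in[n]$, positive $\gamma\ge\tau_k(g)$ and $\lambda\ge1$,*
$$\Pr\big[|\hat g_i-g_i|>C_0\lambda\gamma\big]\le(2\lambda)^{-d}.$$
*In particular, $\mathbb E|\hat g_i-g_i|\le2C_0\gamma$ when $d\ge2$.*

**Algorithm and Proof Intuition.** If all positions lay on the grid $\mathbb G$, each table would be a row of CountSketch. With continuous positions, two items can be close, but they do not collide. The counters determine $\sum_js_jg_jP(x_j)$ for every low-degree $P$. A polynomial that equals 1 at $x_i$ and vanishes at the other heavy items therefore removes their contribution, however large it is. A near collision only increases the norm of this polynomial, and we show that the norm has a polynomial tail. The decoder does not know which items are heavy, but $\hat P$ is almost as good as the ideal polynomial.

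We now use this sketch in the two-table design of [1].

**Algorithm 3 (Estimation for profile $f$ and budget $b$).**

1. If $\Phi_b=V_0$, keep no counters and answer 0.
2. Otherwise, if $V_b=0$, use a Vandermonde matrix with $2b$ rows, which determines every $b$-sparse vector.
3. Otherwise, choose $k$ and $\lambda$ attaining $\Psi_b$ within a factor 2, and set $t=C_0\lambda\tau_k$. Keep two independent sketches:
   - an *estimator*, with parameters $(b,2)$ and scale $\tau_b$;
   - a *filter*, with parameters $(k,\lceil b/k\rceil+1)$ and scale $\tau_k$.

   On query $i$, answer 0 if the filter's estimate has magnitude at most $2t$. Otherwise answer with the estimator.

**Theorem 2.2.** *Algorithm 3 uses $O(b)$ counters, and $\mathbb E\,\mathrm{Err}(\hat g,g)=O(\Phi_b(f))$ for every $g\preceq f$.*

## 3 Optimal Learning-Augmented Algorithm

**Algorithm 4 (Learning-augmented estimation).** Choose budgets $(b_c)$ attaining $\Phi_B^*(f,\mathcal P)$. Run Algorithm 3 on each class $I_c$ with profile $f^c$ and budget $b_c$. Send each update and each query to the class of its item.

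**Theorem 3.1.** *There is an absolute constant $C$ such that the following hold for every profile $f$, every partition $\mathcal P$ and every integer $B\ge1$.*

1. *Algorithm 4 shows that $R_{CB}(f,\mathcal P)\le C\,\Phi^*_B(f,\mathcal P)$.*
2. *If $m\le B/C$, then $R_m(f,\mathcal P)\ge\Phi_B^*(f,\mathcal P)/C$. This holds even if the inputs are nonnegative.*

**Algorithm and Proof Intuition.** Part 1 follows by summing Theorem 2.2 over the classes.

Part 2 must handle real counters, each of which could hold unlimited information. We use the fact that doubling a random vector in $\mathbb R^m$ increases its differential entropy by only $m$ bits. The hard input contains spikes at random locations, with geometrically decreasing sizes. Removing the largest spikes and doubling the rest nearly restores the original distribution. Hence the sketch holds only $O(m)$ bits about the locations of the largest spikes, in all classes together. A decoder with so little information must either miss these spikes or report many light items as heavy.

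### 3.1 What must be known in advance

The scales and thresholds are used only at query time. In particular, the scale in Theorem 2.1 may come from an independent tail estimator, such as the one in [1]. Within a class, the two sketches of Algorithm 3 depend on the profile only through $k$.

The proof of Theorem 2.1 needs only $(k+1)$-wise independent positions and pairwise independent signs. It also tolerates an additive error $\gamma$ in every counter. The kernel values can therefore be rounded to multiples of $\gamma/\|g\|_1$, and the algorithm does not rely on unlimited precision.

## A Organization of the Appendix

Appendices B, C and D prove Theorems 2.1, 2.2 and 3.1. Appendix E derives Table 1. Besides textbook information theory, we use one external result, a special case of the inequality of Zamir and Feder.

**Theorem A.1 ([17]).** *If $U$ has independent coordinates uniform on $[0,1]$ and the matrix $Q$ has orthonormal rows, then the differential entropy satisfies $h(QU)\ge0$.*

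## B Proof of Theorem 2.1

Consider one table and condition on $x_i$. Let $\mathcal H$ be the set of the $k$ largest items of $g$, with $i$ removed if it is among them.

**Lemma B.1.** *For each $u\ge1$, with probability at least $1-e^{-u}$ there is $P^*\in\mathcal V$ such that $P^*(x_i)=1$, $P^*(x_j)=0$ for all $j\in\mathcal H$, and $\|P^*\|\le e^{O(u)}$.*

*Proof.* Rotate the circle, together with the grid, so that $x_i=0$. Write $r(x)=1+k|x|/u$. We take $P^*=ZW$, where $Z$ supplies the zeros and $W$ offsets the growth of $Z$.

*The zeros.* Let
$$Z(x)=\prod_{j\in\mathcal H}\frac{\sin^2\pi(x-x_j)}{\sin^2\pi x_j}.$$
This has degree at most $k$, and $Z(0)=1$. For fixed $x$, we have $\ln Z(x)=2\sum_jX_j$, where the variables
$$X_j=\ln|\sin\pi(x-x_j)|-\ln|\sin\pi x_j|$$
are independent with mean zero. The function $|\sin\pi y|$ is $\pi$-Lipschitz and at least $2|y|$. Hence
$$|X_j|\le\ln\Big(1+\frac{2|x|}{\min(|x_j|,|x-x_j|)}\Big).$$
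It follows that
$$\mathbb E\big[X_j^2e^{|X_j|/2}\big]\le4\int_0^\infty\ln^2\Big(1+\frac{2|x|}y\Big)\Big(1+\frac{2|x|}y\Big)^{1/2}dy=C_1|x|,$$
where the substitution $y=|x|y'$ shows that $C_1$ is a finite absolute constant. So $\mathbb Ee^{pX_j}\le\exp(C_1p^2|x|)$ for $0<p\le1/2$.

Take $r=r(x)$ and $p=r^{-1/3}/2$. Since $k|x|\le ur$, Markov's inequality gives, for $A\ge C_1$,
$$\Pr\big[\ln Z(x)>2Aur^{2/3}\big]\le\exp\big(-pAur^{2/3}+C_1p^2ur\big)\le\exp(-Aur^{1/3}/4).$$
For each integer $\ell\ge1$, there are at most $4Mu/k=O(Au)$ grid points with $r(z)\in[\ell,\ell+1)$. If $A$ is a large enough constant, a union bound shows that with probability at least $1-e^{-u}$,
$$Z(z)\le\exp\big(2Au\,r(z)^{2/3}\big)\qquad\text{for all }z\in\mathbb G.\tag{1}$$

*The window.* For $\ell\ge0$, let $q_\ell=\lfloor k/(2^\ell u)\rfloor$ and $n_\ell=\lceil10Au2^{2\ell/3}\rceil$. Put
$$W(x)=\prod_{\ell\ge0}\left(\frac{\sin\pi(2q_\ell+1)x}{(2q_\ell+1)\sin\pi x}\right)^{n_\ell}.$$
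All but finitely many factors equal 1. We have $W(0)=1$, and the degree of $W$ is
$$\sum_\ell n_\ell q_\ell\le11Ak\sum_\ell2^{-\ell/3}\le54Ak.$$
Thus $ZW\in\mathcal V$.

Each fraction in $W$ has magnitude at most 1. Since $2q_\ell+1\ge k/(2^\ell u)$, the $\ell$th has magnitude at most $1/2$ when $k|x|\ge2^\ell u$. If $2^\ell\le k|x|/u<2^{\ell+1}$, then $r(x)\le3\cdot2^\ell$, and so
$$|W(x)|\le2^{-n_\ell}\le\exp(-3Au\,r(x)^{2/3}).$$
If $k|x|<u$, then $r(x)<2$ and $|W(x)|\le1$. In both cases, (1) gives
$$|P^*(z)|\le\exp\big(6Au-Au\,r(z)^{2/3}\big).$$
Finally, $\omega_z=O(Au\,r(z))$. Summing over the grid with the count above gives $\|P^*\|\le e^{O(u)}$. ∎

*Proof of Theorem 2.1.* We have $K(x)=\frac1M\sum_{|\ell|\le2D}e^{2\pi\mathrm i\ell x}$. Hence $\int_{\mathbb T}K^2=1/M$, and every trigonometric polynomial $R$ of degree at most $2D$ satisfies $R(x)=\sum_zR(z)K(x-z)$.

Let $\xi_z$ be the contribution to $y_z$ of the items outside $\mathcal H\cup\{i\}$. Applying the interpolation formula to $R=PQ$ gives
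$$\Lambda(P,Q)=g_iP(x_i)Q(x_i)+s_i\sum_{j\in\mathcal H}s_jg_jP(x_j)Q(x_j)+s_i\sum_z\xi_zP(z)Q(z).\tag{2}$$
Put $\eta=\max_z|\xi_z|/\omega_z$. By Cauchy–Schwarz, the last term of (2) has magnitude at most $\eta\|P\|\|Q\|$. The random signs give $\mathbb E\xi_z^2\le V_k(g)/M$, and $\sum_z\omega_z^{-2}\le4$. Therefore $\mathbb E\eta^2\le4V_k(g)/M\le\gamma^2$.

With probability at least $1-2e^{-u}$, we have $\eta^2\le e^u\gamma^2$ and the polynomial $P^*$ of Lemma B.1 exists. Assume this. Write $\kappa=\|P^*\|$ and $\beta=\sqrt{\eta^2+\gamma^2}$. By (2),
$$|\Lambda(P^*,Q)-g_iQ(x_i)|\le\eta\kappa\|Q\|\qquad\text{for all }Q\in\mathcal V.$$
In particular, $\rho(P^*)\le\eta\kappa$. The minimality of $\hat P$ then gives $\rho(\hat P)\le\kappa\beta$ and $\|\hat P\|\le\kappa\beta/\gamma$.

The form $\Lambda$ is symmetric, and $\hat P-P^*$ vanishes at $x_i$. Hence
$$
\begin{aligned}
|\Lambda(\hat P,\hat P)-g_i|&\le|\Lambda(\hat P,\hat P-P^*)|+|\Lambda(P^*,\hat P)-g_i|\\
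&\le\kappa\beta\Big(\frac{\kappa\beta}\gamma+\kappa\Big)+\eta\kappa\cdot\frac{\kappa\beta}\gamma\ \le\ \frac{3\kappa^2\beta^2}\gamma\ \le\ e^{C_2u}\gamma
\end{aligned}
$$
for an absolute constant $C_2\ge1$.

Take $T\ge4C_2d$. For $u\ge5$, the median errs by more than $e^{C_2u}\gamma$ with probability at most
$$2^T(2e^{-u})^{T/2}\le e^{-uT/4}\le(e^{C_2u})^{-d}.$$
Set $C_0=e^{5C_2}$ and choose $u$ with $e^{C_2u}=C_0\lambda$. This proves the tail bound. Integrating it gives the bound in expectation. ∎

## C Proof of Theorem 2.2

The first two cases of Algorithm 3 are immediate. In the third, both sketches have $O(b)$ counters. Theorem 2.1 applies to both, because $g\preceq f$. Fix an item and write $x=|g_i|$.

**Case 1: $x\le t$.** The item passes the filter only if the filter errs by more than $t$. This has probability at most $\lambda^{-b/k}$. The two sketches are independent, so the item contributes at most $x^2+2C_0\tau_bx\lambda^{-b/k}$ in expectation.

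**Case 2: $x>t$.** Answers from the estimator contribute at most $2C_0\tau_bx$. If $x\le4t$, the answer 0 contributes at most $16t^2$. If $x>4t$, the answer 0 requires a filter error above $x/4$. Since the filter has $d\ge2$, this has probability at most $4t^2/x^2$, and so contributes at most $4t^2$.

**Putting everything together.** As $t\ge\tau_b$, we obtain
$$\mathbb E\,\mathrm{Err}\le16\sum_i\min(|g_i|,t)^2+2C_0\lambda^{-b/k}\tau_bN+2C_0\tau_b\sum_{|g_i|>\tau_b}|g_i|.$$
For every $s>0$,
$$\sum_i\min(|g_i|,s)^2=\min_{j\ge0}\big(js^2+V_j(g)\big)\le\min_{j\ge0}\big(js^2+V_j(f)\big)=\sum_i\min(f_i,s)^2.\tag{3}$$
So the first sum is at most $kt^2+V_k=O(\lambda^2V_k)$.

For the last sum, let $\phi(x)=\int_{\tau_b}^\infty\min(x,s)^2s^{-2}\,ds$. Then $\phi(x)\ge x$ for $x>\tau_b$, and $\phi(x)\le\min(2x,x^2/\tau_b)$ for all $x\ge0$. By (3),
$$\tau_b\sum_{|g_i|>\tau_b}|g_i|\le\tau_b\sum_i\phi(f_i)\le2\tau_bH_b+V_b.$$
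Since $V_b\le\Psi_b$, the total is $O(\tau_bH_b+\Psi_b)$. ∎

## D Proof of Theorem 3.1

Only part 2 remains. We construct distributions on admissible nonnegative inputs that do not depend on the sketch. It then suffices to bound the average error for a fixed matrix $S$, with columns $S_i\in\mathbb R^m$, and a fixed decoder.

### D.1 Three types of classes

Assume $\Phi_B^*>0$, and let $\theta=\Phi^*_B/(2B)$. In this appendix, $b_c$ denotes the largest integer $b\ge0$ with $\Phi_b(f^c)\ge\theta b$. It is finite because $\Phi_b=0$ for $b\ge n$.

Call a class *small* if $V_0(f^c)<\theta$. A small class has $b_c=0$. Define the *weight* of class $c$ by
$$\mu_c=\begin{cases}V_0(f^c)/\theta&\text{if $c$ is small,}\\ b_c+1&\text{otherwise.}\end{cases}$$

We claim that $\sum_c\mu_c\ge B$. If not, give budget 0 to each small class and budget $b_c+1$ to each other class. This allocation is feasible, and its value is at most $\theta\sum_c\mu_c<\Phi_B^*$, a contradiction.

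Writing $b=b_c$, we distinguish three types of classes.

- **Type 1:** $b\le1$.
- **Type 2:** $b\ge2$ and $\tau_bH_b+V_b\ge\theta b/128$.
- **Type 3:** $b\ge2$ and $\tau_bH_b+V_b<\theta b/128$.

In types 2 and 3 we have $\Phi_b>0$, and hence $V_b>0$.

Either types 1 and 2 together have weight at least $B/2$, or type 3 does. In each case we prove an expected error of $\Omega(\theta(B-O(m)))$, which implies the theorem. The input is zero on the classes that are not used. Within a class, we number the items so that $f_1\ge f_2\ge\cdots$.

### D.2 Types 1 and 2: estimating values

**Lemma D.1.** *Let $F=\sum_iU_iv_i$, where the $v_i\in\mathbb R^m$ are fixed and the $U_i$ are independent and uniform on $[0,1]$. Call $i$ learnable if some function $\hat U_i$ of $F$ has $\mathbb E|\hat U_i-U_i|<10^{-3}$. Then at most $2m$ indices are learnable.*

*Proof.* Write $U_i=(\beta_i+U_i')/2$, where $\beta_i$ is the leading bit and $U_i'$ is an independent uniform variable. Taking entropies in the span of the $v_i$, we get
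$$\sum_iI(\beta_i;F)\le I\big((\beta_i)_i;F\big)=h(F)-h(F/2)\le m.$$
If $i$ is learnable, comparing $\hat U_i$ with $1/2$ predicts $\beta_i$ with error probability at most
$$\Pr\big[|\hat U_i-U_i|\ge\tfrac1{50}\big]+\Pr\big[|U_i-\tfrac12|\le\tfrac1{50}\big]\le0.09.$$
By Fano's inequality, $I(\beta_i;F)\ge1/2$. ∎

In a class of type 1, give one item the value $\sqrt{V_0}(1+U)/2$ and all other items the value 0. This input is admissible. The item contributes at least $(V_0/4)|\hat U-U|$ to the error, where $\hat U$ is the correspondingly rescaled estimate. Moreover, $V_0/4\ge\theta\mu_c/8$.

In a class of type 2, choose a uniform permutation $\pi$ of $[b]$, and set
$$g_i=\frac{f_{\pi(i)}}2+\frac{\tau_b(1+U_i)}4\quad(i\le b),\qquad g_i=0\quad(i>b).$$
For $k<b$ we have $\sqrt{V_k(g)}\le(\sqrt{V_k}+\sqrt{V_b})/2\le\sqrt{V_k}$, and the later tails vanish. Also $b\tau_b\le\sqrt{bf_bN}\le N$, so $\|g\|_1\le N$. Hence the input is admissible.

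Item $i\le b$ contributes at least
$$\Big(\frac{f_{\pi(i)}}2+\frac{\tau_b}4\Big)\frac{\tau_b}4\,|\hat U_i-U_i|.$$
The coefficient has mean at least $(\tau_bH_b+V_b)/(16b)=\Omega(\theta)$.

Reveal all the permutations to the decoder. The sketch is then equivalent to a vector $F$ as in Lemma D.1, and the vectors $v_i$ do not depend on the permutations. Divide the weight of each class equally among the items used above. Each receives a share of at most 2. Unless it is learnable, it contributes $\Omega(\theta)$ times its share to the expected error. The total is therefore $\Omega(\theta(B/2-4m))$.

### D.3 Type 3: the hard distribution

Fix a class of type 3. Write $\tau=\tau_b$, $H=H_b$, $N'=N-H$ and $E=\theta b/4$. The definitions give
$$V_0\ge4E,\qquad\Psi_b\ge3E,\qquad\tau H+V_b\le E/32.$$
Define
$$w=\max_{1\le k\le b}\frac b{2k}\log\frac E{V_k}.$$
Taking $k=b$ shows that $w\ge2$. Using the maximizing $k$ and $\lambda=\sqrt{E/V_k}$ in the definition of $\Psi_b$ gives $3E\le E+2^{-w}\tau N$. We conclude that
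$$V_k\ge E\,4^{-wk/b}\quad(0\le k\le b),\qquad\tau N'\ge2^wE,\qquad H\le2^{-w}N'/32.\tag{4}$$

Set
$$r=\min\{\lfloor b/2\rfloor,\lceil8w\rceil\},\qquad p=\lceil8w/r\rceil,\qquad L=rp,\qquad a=\lfloor b/(2r)\rfloor,$$
$$t=\tfrac1{10}\sqrt{E/a},\qquad\sigma=t2^{-L}.$$
Then $8w\le L\le17w$ and $b/4\le ar\le b/2$. Moreover, $p=1$ or $a=1$.

Deal the items $b+1,b+2,\dots$ cyclically into $a$ *cells*. The $f$-masses of two cells differ by at most $f_{b+1}\le H/b\le N'/(2a)$. So every cell has mass at least $N'/(2a)$. For a cell $u$, let $\pi_u$ be the distribution on its items that is proportional to $f$.

Start with the *base* vector, which has $g_i=0$ for $i\le b$ and $g_i=f_i/2$ for $i>b$. Then add two kinds of spikes in each cell $u$, making all choices independently.

- **Floor.** Draw $r$ locations from $\pi_u$. At each, add $\sigma U$ with a fresh uniform $U\in[0,1]$.
- **Chain.** With probability $1/2$, the cell is *pinned* and has phase 0. Otherwise it is *free*, and its phase is uniform in $\{0,\dots,p-1\}$. Draw locations $J_{u,0},\dots,J_{u,L-1}$ from $\pi_u$. Level $\ell$ is *active* if it is congruent to the phase modulo $p$. For each of the $r$ active levels, add $t2^{-\ell}$ at $J_{u,\ell}$.

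**Lemma D.2.** *Every outcome satisfies $g^c\preceq f^c$.*

*Proof.* Let $k<b$ and $j=\min\{r,\lfloor k/a\rfloor\}$. Since $p=1$ or $a=1$, and $p/a=L/(ar)\ge16w/b$, we have $pj\ge wk/b-1$.

In each cell, delete the locations of the first $j$ active levels. This deletes at most $k$ coordinates in total. The remaining spikes in one cell have sum at most
$$2t2^{-pj}+rt2^{-L}\le5t2^{-wk/b},$$
where we used $r2^{-L}\le2^{-L/2}\le2^{-w}$. The cells are disjoint. By (4), all the remaining spikes together have Euclidean norm at most $5t\sqrt a\,2^{-wk/b}\le\sqrt{V_k}/2$. The base has norm $\sqrt{V_b}/2$. Hence $V_k(g)\le V_k$.

For $k\ge b$, delete all spike locations, of which there are at most $2ar\le b$, and the $k-b$ largest base entries. What remains has norm at most $\sqrt{V_k}/2$.

Finally, (4) and $V_b\le E$ give $N\ge E/\tau\ge\sqrt{bE}$. The spikes have total mass at most $5at=\sqrt{aE}/2\le N/2$. The base also has mass at most $N/2$. ∎

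### D.4 Type 3: the information in the sketch

From now on, $u$ ranges over the cells of all classes of type 3. A subscript $u$ on a parameter refers to the class containing $u$.

Let $F$ be the contribution of all floor spikes to $Sg$. Thus $F=\sum_jU_jv_j$, where $v_j=\sigma_uS_i$ for a floor spike at item $i$ of cell $u$. Put $\Gamma=\sum_jv_jv_j^{\mathsf T}$. Define $\|v\|_\Gamma^2=v^{\mathsf T}\Gamma^+v$ for $v$ in the range of $\Gamma$, and $\|v\|_\Gamma=\infty$ otherwise.

Call item $i$ of cell $u$ *covered* if $\|\sigma_uS_i\|_\Gamma\le1$. For an independent sample $J\sim\pi_u$, let
$$\varepsilon_u=\mathbb E\min\{1,\|\sigma_uS_J\|_\Gamma^2\}.$$
Then $J$ is uncovered with probability at most $\varepsilon_u$.

We give the decoder side information $\Omega$, consisting of:

- all floor locations, all phases, and which cells are pinned;
- all chain locations in pinned cells;
- for each chain location in a free cell, its value if it is uncovered, and otherwise only the fact that it is covered.

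Given $\Omega$, the unrevealed locations are independent. Each has law $\pi_u$ conditioned on being covered. Let $X$ be the contribution to $Sg$ of the covered chain spikes in free cells, and put $Y=F+X$. Then $Sg$ is a function of $(Y,\Omega)$. Define
$$\iota_u=I(J_{u,0};Y\mid\Omega).$$

**Lemma D.3.** *We have $\sum_ur_u\varepsilon_u\le2m$ and $\sum_u\iota_u\le74m$.*

*Proof.* For a floor spike $j$ in cell $u$, let $\Gamma_j=\Gamma-v_jv_j^{\mathsf T}$ and $x=\|v_j\|_{\Gamma_j}^2$. The vector $v_j$ is independent of $\Gamma_j$, and $\Gamma-\Gamma_j$ is positive semidefinite. Hence $\varepsilon_u\le\mathbb E\min(1,x)$. By the Sherman–Morrison formula,
$$\|v_j\|_\Gamma^2=\frac x{1+x}\ge\frac12\min(1,x),$$
where the fraction is 1 if $x=\infty$. Since $\sum_j\|v_j\|_\Gamma^2=\operatorname{rank}\Gamma\le m$, the first claim follows.

For the second claim, note that $F$ and $X$ lie in the range of $\Gamma$. We take differential entropies in this space, using coordinates that are orthonormal for $\|\cdot\|_\Gamma$. In these coordinates $F=QU$, where $Q$ has orthonormal rows. By Theorem A.1, $h(F\mid\Omega)\ge0$. The variable $\Omega$ takes finitely many values and our vectors are bounded, so all the entropies below are finite.

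Let $X_{\rm top}$ be the part of $X$ that comes from level 0 of each cell. Let $X_{\rm bot}$ be the part that comes from level $L_u-1$ of each cell $u$.

Consider deleting level 0 from every free chain and doubling the other spikes. This moves levels $1,\dots,L_u-1$ to $0,\dots,L_u-2$. The phases are uniform, and the locations within a cell are independent and identically distributed. So $2(X-X_{\rm top})$, together with the side information about its levels, has the same law as $X-X_{\rm bot}$ together with the side information about its levels. This holds jointly with the floor. Therefore
$$h(Y-X_{\rm top}\mid\Omega)+m\ \ge\ h(2F+X-X_{\rm bot}\mid\Omega)\ \ge\ h(Y-X_{\rm bot}\mid\Omega).$$
For the second inequality, note that $2U_j$ is distributed as $U_j$ plus an independent bit. Adding an independent vector does not decrease entropy.

Given $\Omega$, the locations $J_{u,0}$ are independent of each other and of $Y-X_{\rm top}$. Hence
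$$
\begin{aligned}
\sum_u\iota_u&\le h(Y\mid\Omega)-h(Y-X_{\rm top}\mid\Omega)\\
&\le m+I(X_{\rm bot};Y\mid\Omega)\\
&\le m+I(X_{\rm bot};F+X_{\rm bot}\mid\Omega)\\
&\le m+h(F+X_{\rm bot}\mid\Omega).
\end{aligned}
$$
The third line is data processing, and the fourth uses $h(F\mid\Omega)\ge0$.

Let $\nu$ be the trace of the covariance of $X_{\rm bot}$ given $\Omega$. Its spikes are conditionally independent, covered, and of size $2\sigma_u$. Thus $\mathbb E\nu\le4\sum_u\varepsilon_u\le8m$. Write $m'=\operatorname{rank}\Gamma$. For each value of $\Omega$, comparison with a Gaussian bounds the entropy of $F+X_{\rm bot}$ by
$$\frac{m'}2\log\Big(2\pi e\Big(\frac1{12}+\frac\nu{m'}\Big)\Big)\le m+9\nu,$$
with entropy 0 if $m'=0$. Averaging gives $\sum_u\iota_u\le m+m+72m$. ∎

### D.5 Type 3: from information to error

Let $\mathrm{Err}_u$ be the contribution of the items of cell $u$ to the weighted error.

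**Lemma D.4.** *If $\varepsilon_u\le1/5$ and $\iota_u\le r_u/85$, then $\mathbb E\,\mathrm{Err}_u=\Omega(\theta r_u)$.*

*Proof.* We drop the subscript $u$ from the parameters and write $J=J_{u,0}$. Let $\mathcal E$ be the event that $u$ is free, its phase is 0, and $J$ is covered. This event is determined by $\Omega$ and has probability at least $2/(5p)$. Hence
$$I(J;Y\mid\Omega,\mathcal E)\le\frac{5p}2\cdot\frac r{85}=\frac L{34}\le\frac w2.\tag{5}$$
The input has the same law whether $u$ is pinned or is free with phase 0. The cell is pinned with probability $1/2$, so
$$\mathbb E\,\mathrm{Err}_u\ge\tfrac12\cdot\tfrac45\,\mathbb E[\mathrm{Err}_u\mid\mathcal E].$$
Also $t^2=\theta b/(400a)\ge\theta r/200$. It therefore suffices to prove $\mathbb E[\mathrm{Err}_u\mid\mathcal E]\ge t^2/13$.

Let $\mathcal T$ be the set of items of the cell with $\hat g_i\ge f_i/2+t/2$. It is a function of $(Y,\Omega)$.

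**Case 1: $\Pr[J\notin\mathcal T\mid\mathcal E]\ge1/4$.** On $\mathcal E$ we have $g_J\ge f_J/2+t$. If $J\notin\mathcal T$, this item contributes at least $t^2/2$. The conditional expected error is at least $t^2/8$.

**Case 2: $\Pr[J\in\mathcal T\mid\mathcal E]>3/4$.** Let $\zeta$ be the $\pi_u$-measure of the covered items, which is a function of the floor locations. Then
$$\Pr[\zeta<\tfrac12\mid\mathcal E]=\frac{\mathbb E[\zeta\,\mathbf 1_{\zeta<1/2}]}{\mathbb E\zeta}\le\frac{\mathbb E[1-\zeta]}{\mathbb E\zeta}\le\frac14.$$
So the event $\{J\in\mathcal T,\ \zeta\ge1/2\}$ has probability at least $1/2$ given $\mathcal E$.

Put $\delta=\mathbb E[\pi_u(\mathcal T)\mid\mathcal E]$. If $J$ is resampled given $\Omega$, independently of $Y$, the same event has probability at most $2\delta$. The mutual information in (5) is the relative entropy between these two experiments. By data processing,
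$$\frac w2\ge\frac12\log\frac1{2\delta}-1,\qquad\text{so}\qquad\delta\ge\frac{2^{-w}}8.$$

Every item of $\mathcal T$ that carries no spike contributes at least $f_it/4$. At most $2r$ items of the cell carry spikes, and their $f$-mass is at most $2rH/b\le H/a$. Using (4),
$$\mathbb E[\mathrm{Err}_u\mid\mathcal E]\ge\frac t4\Big(\frac{\delta N'}{2a}-\frac Ha\Big)\ge\frac{t\,2^{-w}N'}{128a}\ge\frac{tE}{128a\tau}\ge\frac{t^2}{13}.$$
The last step uses $E/a=100t^2$ and $t\ge\tau/10$. ∎

*Proof of Theorem 3.1, part 2.* Section D.2 covers the case in which types 1 and 2 have weight at least $B/2$. Otherwise type 3 has weight at least $B/2$. Each class of type 3 has $\mu_c=b+1\le6ar$, so $\sum_ur_u\ge B/12$.

By Lemma D.3, the cells that violate a hypothesis of Lemma D.4 have total $r_u$ at most $10m+85\cdot74m$. The cells are disjoint. Summing Lemma D.4 over the remaining cells gives expected error $\Omega(\theta(B-O(m)))$. For $m\le B/C$ with $C$ large enough, this is $\Omega(\Phi^*_B)$. ∎

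## E Bounds for Power Laws

Let $f_i=i^{-\alpha}$ with $\alpha>1/2$ fixed. Let $b=\Theta(B)$, so that $b=\Omega(\log n)$, and assume $b\le n/4$. For $k\le b$ we have $V_k=\Theta(k^{1-2\alpha})$, and so $\tau_b=\Theta(b^{-\alpha})$. By Theorem 3.1, it suffices to evaluate $\Phi_b$.

**The case $\alpha>1$.** Both $H_b$ and $N$ are $\Theta(1)$. Taking $k=b$ and $\lambda=1$ gives $\Psi_b=O(b^{-\alpha})$. Hence $\Phi_b=\Theta(b^{-\alpha})$.

**The case $\alpha=1$.** Here $\tau_bH_b=\Theta(\log b/b)$. Taking $\lambda=2$ and $k=\lfloor b/\log\log n\rfloor$ gives $\Psi_b=O(\log\log n/b)=O(\log b/b)$.**The case $1/2<\alpha<1$.** Here $\tau_bH_b=\Theta(b^{1-2\alpha})$. With $x=b/k$, the expression defining $\Psi_b$ has order
$$b^{1-2\alpha}\Big(\lambda^2x^{2\alpha-1}+\lambda^{-x}(n/b)^{1-\alpha}\Big).$$
Taking $x=\Theta(\log(n/b))$ and a large constant $\lambda$ makes the bracket $O(\log^{2\alpha-1}(n/b))$.

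For the converse, suppose $x\ln\lambda\le\frac{1-\alpha}2\ln(n/b)$. Then the second term is at least $(n/b)^{(1-\alpha)/2}$. Otherwise, the first term is at least $(x\ln\lambda)^{2\alpha-1}$. In both cases the bracket is $\Omega(\log^{2\alpha-1}(n/b))$.

**With the oracle.** Counting the marked items exactly and answering 0 elsewhere gives error $O(B^{1-2\alpha})$. Conversely, $\Phi_b\ge V_b$ for every profile. The unmarked class alone therefore contributes $\Omega(B^{1-2\alpha})$ to $\Phi^*_{CB}$, and Theorem 3.1 gives the matching lower bound. ∎
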